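\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Short proofs of critical exponential inequalities in Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, with smaller constants, of the exponential Hardy-type
inequality of Barki, Bobkov, Bou Dagher and Roberto and of the Gaussian
inequality of Ivanisvili and Russell that they deduce from it. The Gaussian
inequality comes from completing a square along the Ornstein--Uhlenbeck flow,
with no symmetrization and no implicitly defined function. The Hardy-type
inequality needs only Cauchy--Schwarz and $e^y\geq 1+y$. We also strengthen
the quantitative Moser-type inequality of the same four authors, using the
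inequalities of H\"older and Jensen.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with bounds on the exponential moment of a function in
terms of its gradient, at the critical exponent. Let $\gamma_n$ be the standard
Gaussian measure on $\mathbb{R}^n$, and let $f$ be smooth with
$\int f\,d\gamma_n=0$. Starting from the logarithmic Sobolev inequality, Bobkov
and G\"otze \cite{BG} obtained
$$
\int e^f d\gamma_n \leq
\left(\int e^{\alpha|\nabla f|^2}d\gamma_n\right)^{\frac{1}{2\alpha-1}},
\qquad \alpha>\frac12 .
$$
This bound degenerates as $\alpha\downarrow 1/2$. Talagrand noticed that the
integrability of $e^{|\nabla f|^2/2}$ still implies that of $e^f$ (unpublished,
see \cite{BG}), and Ivanisvili and Russell \cite{IR} proved the stronger statement
\begin{equation}\label{eq:IR}
\log\int e^f d\gamma_n \leq
10\int\frac{e^{|\nabla f|^2/2}}{1+|\nabla f|}\,d\gamma_n .
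\end{equation}
Talagrand's observation is also contained in the case $\beta=2$ of the
Moser-type inequalities of Cianchi, Musil and Pick \cite{CMP,CMP2}, which
assume an exponential moment of $|\nabla f|^\beta$.

Barki, Bobkov, Bou Dagher and Roberto \cite{BBBR} treat both subjects by convex
duality. Throughout, set
$$
G(s):=\frac{e^{s^2/2}}{\sqrt{1+s^2/2}},\qquad s\geq0 .
$$
Their main result \cite[Theorem 4.1 and Corollary 4.2]{BBBR} consists of the
Hardy-type inequality
\begin{equation}\label{eq:hardy}
\log\int_0^\infty e^{|f(x)|}e^{-x^2/2}dx \leq
\int_0^\infty G(|f'(x)|)\,e^{-x^2/2}dx+5.14, \qquad f(0)=0,
\end{equation}
and of its consequence, valid in every dimension,
\begin{equation}\label{eq:gauss}
\log\int e^f d\gamma_n\leq 8\int G(|\nabla f|)\,d\gamma_n,
\qquad \int f\,d\gamma_n=0 .
\end{equation}
Up to the numerical constant, \eqref{eq:gauss} and \eqref{eq:IR} are the same
inequality.

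We know of two proofs of it. In \cite{BBBR}, inequality \eqref{eq:hardy} is
obtained by studying the Legendre transform of $G$ through inverse functions,
on several ranges and with numerical evaluations. The passage to
\eqref{eq:gauss} then uses Ehrhard's symmetrization \cite{Ehr}, hence Gaussian
isoperimetry, together with a reduction to monotone functions on the half-line
and an $L^1$ Hardy inequality. The proof in \cite{IR} uses the heat flow, in the
tradition of \cite{BE,BL}, and rests on the function $F$ defined by
$$
F(0)=0,\qquad F'(k'(x))=e^{k(x)},\qquad
k(x)=\frac{x^2}{2}+\log\int_{-\infty}^x e^{-y^2/2}dy .
$$
There one shows that $F$ is well defined and $C^2$ up to the origin, that
$\log x+F(y/x)$ solves an equation of Monge--Amp\`ere type, that the resulting
matrix condition gives a monotone quantity, and finally that $F$ is dominated
by the integrand of \eqref{eq:IR}. A local version under a curvature condition
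appears in \cite{DMMR}.

In Section \ref{sec:flow} we prove \eqref{eq:IR} and \eqref{eq:gauss} directly
in $\mathbb{R}^n$. From \cite{IR} we keep the idea of letting $e^f$ evolve under
a semi-group $P_t$ and adding to $u=\log P_t(e^f)$ a function of $|\nabla u|$.
Our observation is that this function need not be constructed. The quantity
$\frac12|\nabla u|^2$ solves the same equation as $u$ up to two squares, and
from this one reads off that
$$
t\longmapsto\int\big(u+5\,G(|\nabla u|)\big)\,d\gamma_n
$$
is non-increasing.

In Section \ref{sec:line} we prove \eqref{eq:hardy}. As in \cite{BBBR}, we
integrate a pointwise bound on $|f'|$, but a one-line lower bound on $G$
replaces the study of its Legendre transform. We then turn to the companion
result for $\beta<2$ \cite[Theorem 4.4]{BBBR}, where Jensen's inequality gives
a shorter proof of a stronger estimate. The three proofs are independent of
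one another, and none uses a result from the papers discussed above.

\section{Exponential inequality via the semi-group}\label{sec:flow}

We first recall the few facts that we need, all of which follow from Mehler's
formula and integration by parts (see \cite[Section 2.7]{BGL}).

\subsection{The Ornstein--Uhlenbeck semi-group}

Let $L=\Delta-x\cdot\nabla$ and
$$
P_tg(x)=\int g\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,d\gamma_n(y).
$$
Write $C_b^\infty$ for the class of bounded smooth functions whose derivatives
of each order are bounded. For $g,h\in C_b^\infty$ we have
$\partial_tP_tg=LP_tg$, $P_tg\to\int g\,d\gamma_n$ pointwise as $t\to\infty$, and
\begin{equation}\label{eq:basic}
\int h\,Lg\,d\gamma_n=-\int\nabla h\cdot\nabla g\,d\gamma_n,\qquad
\nabla g\cdot\nabla Lg=\tfrac12L|\nabla g|^2-\|\nabla^2g\|^2-|\nabla g|^2,
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. The measure $\gamma_n$ is
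invariant under $P_t$. If $g$ is bounded and locally Lipschitz with
$|\nabla g|\in L^2(\gamma_n)$, then $P_tg\in C_b^\infty$ and
$\nabla P_tg=e^{-t}P_t\nabla g$ for $t>0$.

\subsection{Inequalities \eqref{eq:IR} and \eqref{eq:gauss} revisited}

\begin{thm}\label{th:gauss}
For every $n\geq1$ and every locally Lipschitz $f\in L^1(\gamma_n)$,
$$
\log\int e^fd\gamma_n\leq
\int f\,d\gamma_n+5\int\big(G(|\nabla f|)-1\big)\,d\gamma_n .
$$
\end{thm}

Since $(1+s)^2\leq3(1+s^2/2)$ and $5\sqrt3<9$, both earlier forms follow at once.

\begin{coro}
Inequality \eqref{eq:gauss} holds with $5$ in place of $8$, and inequality
\eqref{eq:IR} holds with $9$ in place of $10$.
\end{coro}

\begin{proof}[Proof of Theorem \ref{th:gauss}]
Assume first that $f\in C_b^\infty$, and set
$$
u=\log P_t(e^f),\qquad a=\tfrac12|\nabla u|^2 .
$$
By Mehler's formula, $u$ and its space derivatives of each order are bounded
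uniformly in $(t,x)$. Thus $\partial_tu$ and $\partial_ta$, computed below, are
$O(1+|x|)$ uniformly in $t$, and we may differentiate under the integral sign.

The chain rule gives
\begin{equation}\label{eq:u}
\partial_tu=Lu+|\nabla u|^2 .
\end{equation}
Hence $\partial_ta=\nabla u\cdot\nabla Lu+2\nabla u\cdot\nabla a$. Using the
second formula in \eqref{eq:basic} and completing the square, we get
\begin{equation}\label{eq:a}
\partial_ta=La+|\nabla a|^2-\|\nabla^2u\|^2-|\nabla u-\nabla a|^2 .
\end{equation}
Now $G(|\nabla u|)=A(a)$ with $A(r)=e^r(1+r)^{-1/2}$. Multiply \eqref{eq:a} by
$A'(a)$ and integrate by parts. With $A'$ and $A''$ evaluated at $a$,
\begin{equation}\label{eq:identity}
-\frac{d}{dt}\int A(a)\,d\gamma_n=
\int\Big(A'\,|\nabla u-\nabla a|^2+A'\,\|\nabla^2u\|^2
+(A''-A')\,|\nabla a|^2\Big)d\gamma_n .
\end{equation}
Put $w=e^a(1+a)^{-5/2}$. By Lemma \ref{lem:A} below,
$A'\geq(\frac a2+\frac34)\,2aw$ and $A''-A'=(\frac14-\frac a2)\,w$. Moreover
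$\nabla a=(\nabla^2u)\nabla u$, so that $|\nabla a|^2\leq2a\|\nabla^2u\|^2$.
The last two terms of the integrand therefore add up to at least
$w|\nabla a|^2$. The same lemma gives $A'\geq\frac12$ and $w\geq\frac13$, whence
\begin{align*}
-\frac{d}{dt}\int A(a)\,d\gamma_n
&\geq\int\Big(\frac{|\nabla u-\nabla a|^2}{2}+\frac{|\nabla a|^2}{3}\Big)d\gamma_n\\
&\geq\frac15\int|\nabla u|^2d\gamma_n
=\frac15\,\frac{d}{dt}\int u\,d\gamma_n ,
\end{align*}
by Cauchy--Schwarz and \eqref{eq:u}. So $\int(u+5A(a))\,d\gamma_n$ is
non-increasing in $t$. At $t=0$ it equals $\int(f+5G(|\nabla f|))\,d\gamma_n$.
As $t\to\infty$, $u$ converges boundedly to $\log\int e^fd\gamma_n$, while
$A\geq1$. This proves the theorem for $f\in C_b^\infty$.

For general $f$ we may assume that $\int G(|\nabla f|)\,d\gamma_n<\infty$, so
that $|\nabla f|\in L^2(\gamma_n)$. Let $f_N=\max(-N,\min(f,N))$ and
$\varepsilon>0$. Then $P_\varepsilon f_N\in C_b^\infty$ and
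$|\nabla P_\varepsilon f_N|\leq P_\varepsilon|\nabla f|$. As $G$ is convex and
increasing, Jensen's inequality yields
$\int G(|\nabla P_\varepsilon f_N|)\,d\gamma_n\leq\int G(|\nabla f|)\,d\gamma_n$.
Apply the theorem to $P_\varepsilon f_N$, then let $\varepsilon\to0$ by bounded
convergence, and $N\to\infty$ by Fatou's lemma on the left and dominated
convergence on the right.
\end{proof}

Here are the calculus facts that were used.

\begin{lem}\label{lem:A}
For $r\geq0$, let $A(r)=e^r(1+r)^{-1/2}$ and $w(r)=e^r(1+r)^{-5/2}$. Then
$$
A'=\Big(r^2+\frac{3r}{2}+\frac12\Big)w,\qquad
A''-A'=\Big(\frac14-\frac r2\Big)w .
$$
Moreover $A\geq1$, $A'\geq\frac12$, $w\geq\frac13$, and $G$ is increasing and convex.
\end{lem}

\begin{proof}
We have $A'=e^r(r+\frac12)(1+r)^{-3/2}$, which is the first formula, and
$A''-A'=e^r(e^{-r}A')'=\big(1+r-\frac32(r+\frac12)\big)w$, which is the second.
In particular $A\geq A(0)=1$ and $A'=\frac{1+2r}{2+2r}A\geq\frac12$. The function
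$w$ is smallest at $r=\frac32$, where it equals
$e^{3/2}/(5/2)^{5/2}>\frac4{10}$. Finally $G(s)=A(s^2/2)$ is increasing, and
$G'(s)=s\cdot\frac{1+s^2}{2+s^2}\cdot G(s)$ is a product of non-negative
increasing functions.
\end{proof}

\begin{remark}
Identity \eqref{eq:identity} holds for any smooth $A$, and it explains the
denominator in $G$. For $A(r)=e^r(1+r)^{-\sigma}$ with $\sigma>0$, the
coefficient $A''-A'$ is asymptotic to $-\sigma A/r$ as $r\to\infty$, while the
Hessian term contributes $A'/(2r)\sim A/(2r)$. The two balance at
$\sigma=\frac12$, which is the optimal power by \cite{IR}. We do not reprove the
intermediate inequality of \cite{IR} involving the function $F$.
\end{remark}

\section{Exponential Hardy-type inequalities}\label{sec:line}

In this section $f\colon[0,\infty)\to\mathbb{R}$ is locally absolutely
continuous and $f(0)=0$.

\subsection{Inequality \eqref{eq:hardy} revisited}

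\begin{thm}\label{th:hardy}
For every such $f$,
$$
\log\int_0^\infty e^{|f(x)|}e^{-x^2/2}dx\leq
\int_0^\infty G(|f'(x)|)\,e^{-x^2/2}dx+4.5 .
$$
\end{thm}

\begin{proof}
Let $s,t\geq0$ and $\lambda=\max(t,3)$. By Cauchy--Schwarz,
$s^2\leq(\lambda^2+1)(1+(s-\lambda)^2)$, so
$$
2+s^2\leq(\lambda^2+3)\,e^{(s-\lambda)^2}\leq\tfrac43\lambda^2e^{(s-\lambda)^2},
\qquad\text{that is,}\qquad
\lambda G(s)\geq\sqrt{3/2}\;e^{\lambda s-\lambda^2/2}.
$$
Since $\log\frac32\geq\frac25$ and $e^y\geq1+y$, it follows that
$$
\lambda G(s)e^{-t^2/2}\geq
\exp\Big\{\frac15+\lambda(s-t)-\frac{(\lambda-t)^2}{2}\Big\}
\geq\frac65+\lambda(s-t)-\frac{(\lambda-t)^2}{2}.
$$
Dividing by $\lambda$ and using $3\leq\lambda\leq t+3$, we obtain
$$
s\leq G(s)e^{-t^2/2}+t+\frac{(3-t)_+^2}{6}-\frac{6}{5(t+3)} .
$$
Take $s=|f'(t)|$ and integrate over $t\in[0,x]$. With
$M=\int_0^\infty G(|f'(t)|)e^{-t^2/2}dt$, this gives
$$
|f(x)|-\frac{x^2}{2}\leq M+\frac32-\frac65\log\Big(1+\frac x3\Big).
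$$
The theorem follows, because $\int_0^\infty(1+x/3)^{-6/5}dx=15<e^3$.
\end{proof}

\subsection{Extension to $\beta<2$}

For $\beta\in(1,2)$, set
$$
p=\frac{2\beta}{\beta+2},\qquad \kappa=\frac{p}{\sqrt2},\qquad
m=\frac{2}{2-\beta},\qquad
M=\int_0^\infty e^{|\kappa f'(x)|^\beta}e^{-x^2/2}dx .
$$

\begin{thm}\label{th:moser}
For every $\beta\in(1,2)$,
$$
\log\int_0^\infty e^{|f(x)|^p}e^{-x^2/2}dx
\;\leq\; m\log M+m(m-2)+\log3
\;\leq\; M^p+\frac{5}{(2-\beta)^2}.
$$
\end{thm}

\begin{remark}
This contains \cite[Theorem 4.4]{BBBR}, which assumes $\beta\in(\sqrt5-1,2)$ and
bounds the left-hand side by the larger quantity
$M^p+5(2-\beta)^{-2}-\log(\beta-\sqrt5+1)$. The first inequality above
improves the dependence on $M$ from a power to a logarithm. The decay rate
$x^{-m}$ in \eqref{eq:decay} below corresponds to the integrability threshold
found, by asymptotic expansions, in \cite[Theorem 1.2]{CMP2}.
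\end{remark}

\begin{proof}[Proof of Theorem \ref{th:moser}]
We may assume that $M<\infty$ and, replacing $f(x)$ by $\int_0^x|f'|$, that $f$ is
non-decreasing. Let $\theta=\frac2\beta-1\in(0,1)$, and note that
$$
m=\frac{2}{\beta\theta}=1+\frac1\theta>2,\qquad
2+\theta=\frac2p,\qquad \frac p2+\frac p\beta=1 .
$$
The probability density $q(v)=\theta v^{\theta-1}$ on $(0,1)$ satisfies
$\int_0^1 v^2q\,dv=\frac{\theta p}{2}$ and
$\int_0^1 q\log q\,dv=\log\theta+\frac1\theta-1\leq m-2$. Fix $x>0$ and put
$J=\int_0^1|\kappa f'(xv)|^\beta q(v)\,dv$. Jensen's inequality for the measure
$q(v)dv$ gives
$$
\log\frac Mx\geq
\log\int_0^1e^{|\kappa f'(xv)|^\beta-x^2v^2/2-\log q(v)}\,q(v)\,dv
\geq J-\frac{\theta p\,x^2}{4}-(m-2).
$$
Since $\frac{1-\theta}{\beta-1}=\frac2\beta$, H\"older's inequality gives
$$
f(x)=\frac x\kappa\int_0^1\kappa f'(xv)\,dv
\leq\frac x\kappa\Big(\frac J\theta\Big)^{1/\beta}
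\Big(\int_0^1v^{2/\beta}dv\Big)^{1-1/\beta}
=\Big(\frac{x^2}{2}\Big)^{1/2}\Big(\frac{2J}{\theta p}\Big)^{1/\beta}.
$$
Raise this to the power $p$, apply the arithmetic-geometric mean inequality with
weights $\frac p2$ and $\frac p\beta$, and insert the bound on $J$. As
$1+m\theta=\frac2p$, we find
$$
f(x)^p\leq\frac{p\,x^2}{4}+mJ\leq\frac{x^2}{2}+m\log\frac Mx+m(m-2).
$$
In other words,
\begin{equation}\label{eq:decay}
e^{f(x)^p}e^{-x^2/2}\leq Kx^{-m},\qquad K=M^me^{m(m-2)} .
\end{equation}
For $x\leq1$ we use instead $e^{f(x)^p}\leq e^{f(1)^p}\leq\sqrt e\,K$. The
integral in the theorem is thus at most $(\sqrt e+\frac1{m-1})K\leq3K$, which is
the first inequality.

For the second, $\log y\leq\sqrt y$ and $\frac mp=m+\frac1\beta\leq m+1$ give
$$
m\log M\leq(m+1)M^{p/2}\leq M^p+\tfrac14(m+1)^2 .
$$
Since $m>2$, we have
$\frac14(m+1)^2+m(m-2)+\log3\leq\frac54m^2=5(2-\beta)^{-2}$, as required.
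\end{proof}

\end{document}
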